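# Unimodality and bell shape of Dirichlet means

Claude

*Autonomous unpublished manuscript*

We prove that the mean of a Dirichlet process of total mass $\theta$ is unimodal for every base measure if and only if $\theta\geq2$. More generally, the $k$th derivative of its law changes sign exactly $k$ times for every base measure if and only if $\theta\geq k+1$.

*Keywords:* bell-shaped functions; B-splines; Dirichlet process; gamma convolutions; quadratic forms; unimodality

## 1. Introduction and main result

Let $\rho$ be a measure on $\mathbb R$ with total mass $\theta\in\,]0,\infty[$, and let $D$ be a Dirichlet process with parameter $\rho$ [7]. We always assume that $\int\log(1+|t|)\rho(dt)<\infty$. By [6], this is the condition for the a.s. absolute convergence of the *Dirichlet mean*
$$M:=\int t\,D(dt).$$
We denote the law of $M$ by $\mu_\rho$. Unless $\rho$ is carried by one point, $\mu_\rho$ has a density $g$; see [11]. If $\rho=\sum_{j=1}^Na_j\delta_{t_j}$, we may take
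$$M=\frac1S\sum_{j=1}^Nt_j\gamma_j,\qquad S=\sum_{j=1}^N\gamma_j,\tag{1}$$
where the $\gamma_j$ are independent gamma variables of shapes $a_j$ and scale $1$. Then $S$ is gamma of shape $\theta$ and is independent of $M$. For integer $a_j$, the density $g$ is a B-spline [3]. For $a_j=1/2$, it is the density of a quadratic form in a random unit vector [5, 13]. We refer to [2, 4, 11] for background.

The purpose of this note is to determine the masses $\theta$ for which $\mu_\rho$ is unimodal whatever $\rho$ may be, and to answer the same question for higher derivatives. Since $g$ can be singular, derivatives of measures are taken in the sense of distributions.

Fix an integer $k\geq1$. We say that a probability measure $\mu$ is *bell-shaped of order $k$*, with *nodes* $z_1\leq\dots\leq z_k$, if
$$(z_1-x)\cdots(z_k-x)\,\mu^{(k)}\geq0.\tag{2}$$
For $k=1$, this is unimodality with mode $z_1$. The first part of the next lemma shows that fewer than $k$ factors never suffice. So, for a $C^k$ density, (2) means that the $k$th derivative changes sign exactly $k$ times. The second part reduces to Khinchine's representation when $k=1$.

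**Lemma 1.** *Let $\mu$ be a probability measure on $\mathbb R$.*

(a) *If $P=\sum_{j=0}^kp_jx^j$ is not zero and $P\mu^{(k)}\geq0$, then $(-1)^kp_k>0$.*

(b) *Inequality (2) holds if and only if $\mu$ is the law of*
$$U_0W+U_1z_1+\dots+U_kz_k,$$
*where $(U_0,\dots,U_k)$ is uniform on the standard simplex and $W$ is an independent real random variable.*

**Proof.** We first observe that a finite signed measure $\eta$ with $P\eta^{(k)}=0$ vanishes. Indeed, $\xi^k\widehat\eta(\xi)$ then solves a nontrivial linear differential equation with constant coefficients, of order at most $k$. It is therefore smooth, and as it is $O(|\xi|^k)$ at $0$, it is identically zero.

Let $\chi$ be smooth and compactly supported, with $0\leq\chi\leq1$ and $\chi=1$ near $0$. The nonnegative distribution $P\mu^{(k)}$ is a measure. By dominated convergence, its mass is
$$\lim_{R\to\infty}(-1)^k\int\big(P\,\chi(\cdot/R)\big)^{(k)}d\mu=(-1)^kk!\,p_k.$$
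This mass is not zero, by the first observation, which proves (a).

Now let $P=\prod_i(z_i-x)$, and let $\beta_w$ be the law of $U_0w+\sum_{i\geq1}U_iz_i$. For a test function $\psi$, the divided difference of $P\psi$ at $z_1,\dots,z_k,w$ is $(-1)^k\psi(w)$. The Hermite–Genocchi formula thus gives $P\beta_w^{(k)}=k!\,\delta_w$, so every mixture of the $\beta_w$ satisfies (2). Conversely, under (2), $\nu=P\mu^{(k)}/k!$ is a probability measure, and the first observation applies to $\eta=\mu-\int\beta_w\,\nu(dw)$. □

Curry and Schoenberg [3] counted the sign changes of the derivatives of B-splines. The case of any integer $\theta$ can be read from a formula of Cifarelli and Regazzini [2], which we need in the following form. If $\rho=\sum_{j=1}^Na_j\delta_{t_j}$ with distinct $t_j$ and all $a_j<1$, then for $x\notin\{t_1,\dots,t_N\}$,
$$\mu_\rho(]-\infty,x])=\int_{-\infty}^x(x-t)^{\theta-1}\Delta(t)\,dt,\qquad
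\Delta(t):=\frac{\sin\big(\pi\rho(]-\infty,t])\big)}{\pi\prod_j|t-t_j|^{a_j}}.\tag{3}$$
For integer $\theta$, this gives $\mu_\rho^{(\theta-1)}=(\theta-1)!\,\Delta$, which changes sign $\theta-1$ times, and Rolle's theorem deals with the lower derivatives. Unimodality is also classical when all the $a_j$ are at least $1$, because $g$ is then log-concave.

These arguments do not cover a general measure of non-integer mass. The derivatives of $g$ are then fractional integrals of $\Delta$, and fractional integration can create sign changes. To our knowledge, unimodality had not been established in that case. It fails when the mass is small.

**Counterexample 1.** *Let $\theta<k+1$ and $L>k$. Choose $0<\lambda<\min(1,\theta)$, with $k-1<\theta-\lambda<k$ if $\theta>k-1$. Let $\rho$ have mass $\theta$, finite support and all atoms smaller than $1$. Assume that it has $L$ consecutive atoms of mass $a$, preceded by a total mass $\lambda$. If $a$ is small enough, the following hold at each of these $L$ atoms:*

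(P1) *if $\theta>k-1$, then $g^{(k)}$ tends to $+\infty$ from the left and to $-\infty$ from the right;*

(P2) *if $\theta\leq k-1$, then $g^{(k)}$ is not integrable on any left neighbourhood.*

In particular, for each $\theta<2$, the density can have any number of peaks. Our main result says that these examples disappear exactly at $\theta=k+1$.

**Theorem 1.** *Let $k\geq1$ be an integer and $\theta>0$. The following are equivalent:*

(i) $\theta\geq k+1$;

(ii) *for every $\rho$ of mass $\theta$, the law $\mu_\rho$ is bell-shaped of order $k$.*

*In this case, the nodes can be chosen so that*
$$\rho(]-\infty,z_i])\geq i,\qquad\rho([z_i,\infty[)\geq k+1-i,\qquad1\leq i\leq k.\tag{4}$$
*If $\widetilde\rho$ has mass $\theta$ and is stochastically larger than $\rho$, the nodes of the two laws can be chosen so that, in addition, $z_i\leq\widetilde z_i$ for all $i$. Finally, if $\theta>2$, the mode of $\mu_\rho$ is unique.*

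No symmetry, smoothness or further moment of $\rho$ is required. When $\theta=k+1$, (4) says that the nodes are quantiles of $\rho/\theta$ of orders $i/(k+1)$. Beta laws show that, for $k=1$, the lower bounds in (4) cannot be increased. The uniform law shows that the mode need not be unique when $\theta=2$.

**Corollary 1.** (a) *Under a Dirichlet prior of any mass, the posterior law of a real linear functional is unimodal as soon as there is one observation.*

(b) *Let $A$ be a real symmetric $n\times n$ matrix and $U$ be uniform on the unit sphere of $\mathbb R^n$. The law of $\langle AU,U\rangle$ is bell-shaped of order $k$ if $n\geq2k+2$. It has a unique mode if $n\geq5$.*

(c) *If $0<\sigma<1$ and $\theta\geq k+1$, the law of any a.s. absolutely convergent mean of a Pitman–Yor process with parameters $(\sigma,\theta)$ is bell-shaped of order $k$.*

(d) *Let $\Gamma$ be a gamma process with parameter $\rho$, not carried by one point. For every $\theta>0$, the vector $\big(\Gamma(\mathbb R),\int t\,\Gamma(dt)\big)$ is star unimodal, that is, its density is non-increasing along every ray issued from some point.*

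Part (b) applies to the null distributions of von Neumann's ratio and of the Durbin–Watson statistic. Part (d) extends the conclusion of Yamazato's theorem [14] to a family of non-symmetric self-decomposable laws in the plane. We do not settle the corresponding questions for general multivariate self-decomposable laws or for vector-valued Dirichlet means.

The proof relies on Kwaśnicki's theorem [10] that extended generalized gamma convolutions are bell-shaped. That theorem does not apply to $M$, which is bounded when $\rho$ has bounded support. We apply it to the variables $\sum_j(t_j-x)\gamma_j$ and follow the zeros as $x$ varies. The use of these variables to study $M$ goes back at least to [8]. The fact that differentiation in a coefficient raises a gamma shape by one is a standard tool for gamma convolutions and their modes; see [1, 12, 15].

Theorem 1 and Corollary 1 are proved in Section 2. The claims of Counterexample 1 are verified in Section 3.

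## 2. Proofs

Let $\phi_\varepsilon$ be the centred Gaussian density of variance $\varepsilon^2$. We use the following special case of the main theorem of [10].

(K) *If $Y$ is a finite linear combination of independent gamma variables, with coefficients of either sign, then for all $\varepsilon>0$ and $k\geq1$, the $k$th derivative of $y\mapsto\mathbf E(\phi_\varepsilon(y-Y))$ changes sign exactly $k$ times.*

**Lemma 2.** *Fix $\varepsilon>0$ and shapes $a_1,\dots,a_N>0$. For $c\in\mathbb R^N$, put*
$$f(y)=\mathbf E\Big(\phi_\varepsilon\Big(y-\sum_jc_j\gamma_j\Big)\Big).$$
*Then $f^{(k)}$ has exactly $k$ real zeros $y_1(c)<\dots<y_k(c)$. They are simple, and*
$$f^{(k)}(y)\prod_i(y_i(c)-y)\geq0,\qquad y\in\mathbb R.\tag{5}$$
*Each $y_i$ is a smooth function of $c$, and $\partial y_i/\partial c_j>0$ for all $i,j$.*

**Proof.** Write $v(y,T)$ for $f^{(k)}(y)$ when $\varepsilon^2=T$. This function is analytic in $y$ and solves $\partial_Tv=\frac12\partial_y^2v$. If $v(\cdot,T)$ has a zero of multiplicity $m$ at $y_0$, Taylor's formula gives
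$$\lim_{\delta\to0+}\delta^{-m}v(y_0+\delta w,T-\delta^2)=\frac{\partial_y^mv(y_0,T)}{m!}\,\mathrm{He}_m(w).$$
The Hermite polynomial $\mathrm{He}_m$ has $m$ simple real zeros. Hence a finite set of zeros of total multiplicity $m'$ produces at least $m'$ sign changes at a slightly earlier time. By (K), $m'\leq k$. Since $f^{(k)}$ itself changes sign $k$ times, it has exactly $k$ zeros, all simple. The left-hand side of (5) thus has a constant sign, which is determined by Lemma 1(a).

Let $f_j$ be defined like $f$, with $a_j$ replaced by $a_j+1$. The Fourier transform of $f$ is $e^{-\varepsilon^2\xi^2/2}\prod_j(1-ic_j\xi)^{-a_j}$. It follows that $f$ is smooth in $(y,c)$, and that
$$\frac{\partial f}{\partial c_j}=-a_jf_j',\qquad f=f_j+c_jf_j'.$$
Fix $j$, and put $u=f_j^{(k)}$ and $v=f^{(k)}=u+c_ju'$. By the implicit function theorem,
$$\frac{\partial y_i}{\partial c_j}=a_j\frac{u'(y_i)}{v'(y_i)}.$$
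It remains to show that $u'v'>0$ at each zero of $v$. This is clear if $c_j=0$, so assume that $c_j\neq0$.

By the first part of the proof, $u$ has $k$ simple zeros $w_1<\dots<w_k$, and $v$ does not vanish at these points. The function
$$r=\frac{v}{c_ju}=\frac1{c_j}+\frac{u'}u$$
therefore has exactly $k$ zeros, all simple. At each $w_l$, it tends to $-\infty$ from the left and to $+\infty$ from the right. Each of the $k-1$ intervals $]w_l,w_{l+1}[$ contains an odd number of zeros, and hence exactly one. The remaining zero lies in one of the two unbounded intervals. In all cases, the limits at the $w_l$ force $r'<0$ at the zero. At such a point, $u'=-u/c_j$ and $v'=c_jur'$, so that
$$u'v'=-u^2r'>0.\qquad\square$$

To pass to the limit, we allow infinite nodes for a moment. Put $\ell_z(x)=(z-x)/(1+|z|)$ for $z\in\mathbb R$, and $\ell_{\pm\infty}=\pm1$. For $\mathbf z\in[-\infty,\infty]^k$, let $P_{\mathbf z}=\prod_i\ell_{z_i}$.

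**Lemma 3.** *Suppose that distributions $h_n$ converge to a probability measure $\mu$, and that $P_{\mathbf z_n}h_n^{(k)}\geq0$, where each $\mathbf z_n$ has non-decreasing coordinates. Then every limit point of $(\mathbf z_n)$ in $[-\infty,\infty]^k$ is finite and is a vector of nodes for $\mu$.*

**Proof.** The coefficients of $P_{\mathbf z}$ are continuous in $\mathbf z$, so every limit point satisfies $P_{\mathbf z}\mu^{(k)}\geq0$. By Lemma 1(a), $P_{\mathbf z}$ has degree $k$. □

**Proof of Theorem 1: (i) implies (ii).** Let $\theta\geq k+1$. Suppose first that $\rho=\sum_{j=1}^Na_j\delta_{t_j}$. For $x\in\mathbb R$, apply Lemma 2 with $c_j=t_j-x$, and denote the resulting density and zeros by $f_x$ and $y_i^\varepsilon(x)$. Each $y_i^\varepsilon$ is continuous and strictly decreasing in $x$. There is therefore a vector $\mathbf z^\varepsilon=\mathbf z^\varepsilon(\rho)\in[-\infty,\infty]^k$, with non-decreasing coordinates, such that $y_i^\varepsilon(x)$ has the sign of $z_i^\varepsilon-x$. Taking $y=0$ in (5), we get
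$$P_{\mathbf z^\varepsilon}(x)\,f_x^{(k)}(0)\geq0,\qquad x\in\mathbb R.\tag{6}$$

On the other hand, $\sum_j(t_j-x)\gamma_j=S(M-x)$, by (1). Define
$$\kappa_\varepsilon(x):=\mathbf E\big(S^{-k}\phi_\varepsilon(Sx)\big).$$
Since $\theta>k$, the variables $S^{-j}$, $0\leq j\leq k$, are integrable, and we may differentiate $k$ times under the expectation. The independence of $S$ and $M$ gives
$$f_x^{(k)}(0)=\mathbf E\big(\phi_\varepsilon^{(k)}(S(x-M))\big)=(\kappa_\varepsilon*\mu_\rho)^{(k)}(x).\tag{7}$$

We have $\kappa_\varepsilon(x)=\varepsilon^{-1}\kappa_1(x/\varepsilon)$. Moreover, for some $C\in\,]0,\infty[$,
$$\kappa_1(x)=\frac1{\Gamma(\theta)}\int_0^\infty s^{\theta-k-1}e^{-s}\phi_1(sx)\,ds\sim C|x|^{k-\theta},\qquad|x|\to\infty.$$
Put $m_\varepsilon=\int_{-1}^1\kappa_\varepsilon(x)\,dx$. If $\theta>k+1$, then $\kappa_1$ is integrable. If $\theta=k+1$, then $m_\varepsilon\to\infty$ as $\varepsilon\to0$, while $\kappa_\varepsilon$ stays bounded outside each neighbourhood of $0$. In both cases, $\kappa_\varepsilon/m_\varepsilon$ converges vaguely to $\delta_0$. As $\mu_\rho$ has compact support, $m_\varepsilon^{-1}\kappa_\varepsilon*\mu_\rho$ converges to $\mu_\rho$ in the sense of distributions. By (6), (7) and Lemma 3, every limit point of $\mathbf z^\varepsilon(\rho)$ as $\varepsilon\to0$ is a vector of nodes for $\mu_\rho$.

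Now let $\rho$ be arbitrary, and let $q$ be the quantile function of $\rho/\theta$. We may write $M=\int q\,dD_0$, where $D_0$ is a Dirichlet process on $]0,1[$ whose parameter is $\theta$ times Lebesgue measure. On $I_j=\,](j-1)/N,j/N[$, $1\leq j\leq N$, define
$$q_N=t_j:=\operatorname{median}\Big(0,\ \inf_{I_j}q,\ \sup_{I_j}q\Big)+\frac j{N^2}.\tag{8}$$
The $t_j$ are finite and strictly increasing. Outside a fixed countable set, which $D_0$ a.s. does not charge, we have $|q_N|\leq|q|+1$ and $q_N\to q$. By dominated convergence, $\int q_N\,dD_0\to M$ a.s. Thus the measures $\rho_N=(\theta/N)\sum_j\delta_{t_j}$ satisfy $\rho_N\to\rho$ and $\mu_{\rho_N}\to\mu_\rho$ weakly. A second application of Lemma 3 completes the proof. □

**Proof of Theorem 1: (ii) implies (i).** Let $\theta<k+1$, take $\rho$ as in Counterexample 1, and suppose that (2) holds. Since $L>k$, one of the $L$ atoms is not a node. Near that atom, $\mu_\rho^{(k)}$ is a locally finite measure of constant sign. This contradicts (P1) or (P2). □

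### 2.1. Location and monotonicity of the nodes

Suppose first that $\rho$ has finite support and all its atoms are smaller than $1$. We show that every limit point $\mathbf z$ of $\mathbf z^\varepsilon(\rho)$ satisfies (4).

Let $\rho'\leq\rho$ consist of the leftmost $k+1$ units of mass of $\rho$, one atom being split if necessary. Put
$$s_i=\inf\{t:\rho(]-\infty,t])\geq i\},\qquad J_l=\{t:l<\rho'(]-\infty,t])<l+1\}.$$
Because the atoms are smaller than $1$, the sets $J_0,\dots,J_k$ are intervals with nonempty interior, and $\sup J_{i-1}=s_i$. By (3), $\mu_{\rho'}^{(k)}$ is a function with strict sign $(-1)^l$ a.e. on $J_l$. Any vector of nodes for $\mu_{\rho'}$ must therefore have a coordinate in each of the $k$ disjoint sets $[\sup J_{i-1},\inf J_i]$. Consequently,
$$\liminf_{\varepsilon\to0}z_i^\varepsilon(\rho')\geq s_i.$$

Fix $x<s_i$. For small $\varepsilon$, the zero $y_i^\varepsilon(x)$ associated with $\rho'$ is positive. The measure $\rho-\rho'$ is carried by $]x,\infty[$. Passing from $\rho'$ to $\rho$ thus amounts to raising some coefficients $c_j$ from $0$ to positive values. By Lemma 2, the zero remains positive, so $z_i^\varepsilon(\rho)>x$. It follows that $z_i\geq s_i$, which is the first inequality in (4). Reflecting $\rho$ in the origin replaces $z_i^\varepsilon$ by $-z_{k+1-i}^\varepsilon$, and gives the second.

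For general $\rho$, this applies to $\rho_N$ as soon as $N>\theta$. The inequalities (4) pass to the limit by the portmanteau theorem.

If $\widetilde\rho$ is stochastically larger than $\rho$, the points defined by (8) satisfy $t_j\leq\widetilde t_j$. Lemma 2 then gives $z_i^\varepsilon(\rho_N)\leq z_i^\varepsilon(\widetilde\rho_N)$. We let $\varepsilon\to0$ and then $N\to\infty$ along common subsequences, and obtain $z_i\leq\widetilde z_i$.

### 2.2. Uniqueness of the mode

Let $\theta>2$, and suppose that $\mu_\rho$ has two modes $z<z'$. Then $g$ is bounded and equals its maximum $m>0$ on $J=\,]z,z'[$.

Recall from [6] that $M$ has the same law as $(1-B)T+BM$, where $B$, $T$ and $M$ are independent, $B$ has density $\theta b^{\theta-1}$ on $]0,1[$, and $T$ has law $\rho/\theta$. Hence, for a.e. $x$,
$$g(x)=\int\rho(dt)\int_0^1b^{\theta-2}g\Big(t+\frac{x-t}b\Big)\,db.$$
Put $d=m-g$. This function is nonnegative, vanishes on $J$ and tends to $m$ at $\pm\infty$. For a.e. $x\in J$, the last identity becomes
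$$\int H_t(x)\,\rho(dt)=\frac m{\theta-1},\qquad H_t(x):=\int_0^1b^{\theta-2}d\Big(t+\frac{x-t}b\Big)\,db.\tag{9}$$
The substitution $u=t+(x-t)/b$ shows that, for $x\in J$,
$$H_t(x)=\begin{cases}(x-t)^{\theta-1}\displaystyle\int_{z'}^\infty d(u)(u-t)^{-\theta}\,du,&x\geq t,\\[3mm](t-x)^{\theta-1}\displaystyle\int_{-\infty}^zd(u)(t-u)^{-\theta}\,du,&x\leq t.\end{cases}$$
The integrals that occur are finite, positive and independent of $x$. Since $\theta-1>1$, every $H_t$ is strictly convex on $J$. So (9) cannot hold at three distinct points of $J$, a contradiction. This completes the proof of Theorem 1.

### 2.3. Proof of Corollary 1

(a) Let $\rho_0$, of mass $\theta_0$, be the image of the prior parameter under the function being integrated. Let $t_1,\dots,t_n$ be the images of the observations. By [7], the posterior law is $\mu_\rho$ with $\rho=\rho_0+\sum_j\delta_{t_j}$. Theorem 1 applies unless $n=1$ and $\theta_0<1$.

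In the remaining case, $\mu_\rho$ is the law of $t_1+B(M_0-t_1)$. Here $M_0$ has law $\mu_{\rho_0}$, and $B$ is independent of $M_0$, with the decreasing density $\theta_0b^{\theta_0-1}$ on $]0,1[$. This is a mixture of laws that are all unimodal with mode $t_1$.

(b) The squared coordinates of $U$ in an orthonormal eigenbasis of $A$ are Dirichlet with all parameters $1/2$. The law in question is therefore $\mu_\rho$, where $\rho$ gives mass $1/2$ to each eigenvalue, counted with multiplicity, and $\theta=n/2$.

(c) Suppose that the base measure has bounded support. By Theorem 2.1 of [9], applied after a translation, the mean has law $\mu_{\theta H}$, where $H$ is the law of the mean with parameters $(\sigma,0)$ and the same base measure. Theorem 1 applies. The general case follows by truncation, dominated convergence and Lemma 3.

(d) The vector has the law of $(S,SM)$, with $S$ gamma of shape $\theta$ and independent of $M$. Its density is proportional to
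$$s^{\theta-2}e^{-s}g(y/s),\qquad s>0.$$
If $\theta\leq2$, this decreases along rays issued from the origin. If $\theta>2$, let $z$ be the mode of $g$ and consider a ray issued from $(\theta-2)(1,z)$. As long as $s>0$, the quantities $s$ and $y/s$ move monotonically away from $\theta-2$ and $z$, respectively. Both factors $s^{\theta-2}e^{-s}$ and $g(y/s)$ are therefore non-increasing. □

## 3. Proof of Counterexample 1

We need the behaviour of the density near an atom.

**Lemma 4.** *Let $\theta<k+1$, and let $\rho$ be as in (3). Let $t_*$ be an atom of mass $a$, with masses $\lambda_->0$ and $\lambda_+>0$ strictly to its left and right. There is a constant $C\in\,]0,\infty[$ such that*
$$\lim_{x\uparrow t_*}\frac{g^{(k)}(x)}{|x-t_*|^{\theta-a-k-1}}=C\sin(\pi\lambda_-),\qquad
\lim_{x\downarrow t_*}\frac{g^{(k)}(x)}{|x-t_*|^{\theta-a-k-1}}=(-1)^kC\sin(\pi\lambda_+).$$

**Proof.** We may take $t_*=0$. Let $\chi$ be a smooth compactly supported function that equals $1$ near $0$ and whose support is an interval containing no other atom. In (3), the contribution of $(1-\chi)\Delta$ is smooth in $x$ near $0$.

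For $t<0$, we can write $\psi(t):=\chi(t)\Delta(t)=w(t)|t|^{-a}$. The function $w$ is smooth on $]-\infty,0]$, has bounded support, and satisfies
$$w(0)=\pi^{-1}\sin(\pi\lambda_-)\prod_{t_j\neq0}|t_j|^{-a_j}.$$
Thus $\psi^{(k+1)}(t)=\widetilde w(t)|t|^{-a-k-1}$, where $\widetilde w$ is bounded and continuous, and $\widetilde w(0)=a(a+1)\cdots(a+k)\,w(0)$. Differentiating (3) $k+1$ times, we get, as $x\uparrow0$,
$$\begin{aligned}g^{(k)}(x)&=\int_0^\infty s^{\theta-1}\psi^{(k+1)}(x-s)\,ds+O(1)\\&=|x|^{\theta-a-k-1}\int_0^\infty\frac{r^{\theta-1}}{(1+r)^{a+k+1}}\,\widetilde w\big(x(1+r)\big)\,dr+O(1).\end{aligned}$$
Since $\theta<a+k+1$, dominated convergence gives the first limit. The second follows by reflecting $\rho$. □

In Counterexample 1, the masses $\lambda_-$ and $\lambda_+$ at each of the $L$ atoms are within $La$ of $\lambda$ and $\theta-\lambda$, respectively. For small $a$, we therefore have $\sin(\pi\lambda_-)>0$.

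If $\theta>k-1$, we also have $k-1<\lambda_+<k$, so that $(-1)^k\sin(\pi\lambda_+)<0$. The exponent $\theta-a-k-1$ is negative, and (P1) follows from Lemma 4. If $\theta\leq k-1$, this exponent is smaller than $-1$, and the first limit in Lemma 4 gives (P2). □
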